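\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator\Length{Length}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\newcommand{\V}{\mathsf{V}}
\newcommand{\der}{\mathtt{Der}(\V)}
\newcommand{\Aut}{\mathtt{Aut}(\V)}
\newcommand{\GO}{\mathsf{G}(\Omega)}
\newcommand{\bv}{\mathsf{B}(\V)}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Short paths in the cone of a JB-algebra]{A Gauss lemma and short paths in the positive cone of a JB-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Larotonda and Luna: the one-parameter groups in the positive cone $\Omega$ of a JB-algebra $V$ are minimal for every symmetric gauge norm, and they are the only minimal paths when the norm is strictly convex. The operator inequality behind the original proof is replaced by an algebraic identity. The argument works in any dimension, for every continuous norm invariant under the automorphisms of $V$. We also recover, without constructing lifts of general paths, the description of the distance in $\Omega$ as a quotient distance and the minimality of the horizontal one-parameter groups in $G(\Omega)$.
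\end{abstract}

\maketitle

\setlength{\parindent}{0cm}

\section{Introduction}

The Finsler geometry of the positive invertible elements of a $C^*$-algebra goes back to Corach, Porta and Recht \cite{cpr}, who showed that the paths $t\mapsto e^{tv}$ and their translates have minimal length. For the positive cone $\Omega$ of a JB-algebra $\V$ with its order norm, the same property follows from Nussbaum's work on the part metric \cite{nussbaum}, by an argument that is specific to that norm; see also \cite{baelim,neeb}. For positive matrices it holds for every unitarily invariant norm, see Bhatia \cite{emi}. We refer to \cite{ff} for an approach by singular value inequalities, and to \cite{kl} for invariant Finsler metrics on finite dimensional symmetric spaces. Larotonda and Luna \cite[Theorem 4.9]{ll} proved minimality for every symmetric gauge norm in a finite dimensional JB-algebra, together with uniqueness for strictly convex norms. Our purpose is to give a simpler proof of their theorem.

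\smallskip

Write a path in $\Omega$ as $\gamma=e^{\Gamma}$, and let $w=U_{\gamma^{-1/2}}\gamma'$ be its velocity carried back to the unit, so that the length of $\gamma$ for a norm $|\cdot|$ is $\int|w|$. The proofs in \cite{emi,ll,neeb} go through the \textit{exponential metric increasing inequality} $|\Gamma'|\le |w|$. In \cite{ll} this is obtained in three steps. For each $t$, the algebra generated by $\Gamma_t,\Gamma_t'$ is represented on a Hilbert space by the Shirshov--Cohn theorem; the element $w_t$ and its eigenvalues are transferred to that representation; then a norm inequality for the operator $\sinh(\ad X)/\ad X$ is invoked. The inequality also follows from a majorization theorem of Gowda \cite{gowda}, which rests on the Schur product theorem for Euclidean Jordan algebras and on the positive definiteness of the function $t/\sinh t$.

\smallskip

We bypass this inequality. To measure distances from the unit it is enough to control the growth of $|\Gamma|$, and for this we use the identity
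$$
\Gamma'=w+D\Gamma,\qquad D\textrm{ a derivation of }\V.
$$
The term $D\Gamma$ is tangent to an orbit of the automorphism group, where the norm is constant. Thus $|\Gamma|$ grows with speed at most $|w|$, and we obtain the following:

\smallskip

\textit{Let $\V$ be a unital JB-algebra of any dimension, and let $|\cdot|$ be a continuous norm in $\V$ invariant under Jordan automorphisms. Then the geodesics $\alpha_t=U_{p^{1/2}}\exp(tU_{p^{-1/2}}v)$ have minimal length in $\Omega$. If the norm is strictly convex, they are the only minimal paths up to reparametrization.}

\smallskip

The idea is that of Gauss' lemma in Riemannian geometry. Its closest precedent is Larotonda's Gauss lemma for Lie groups with a bi-invariant Finsler metric \cite[Section 4]{largrupos}, which is stated with norming functionals and serves there to prove that one-parameter groups are short. The series that we use for $w$, and the vanishing of its odd terms, appear in \cite[Lemma 4.3]{ll}. What we add is that the remaining terms of positive degree sum to $-D\Gamma$, and that this already decides the problem.

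\smallskip

The paper is arranged as follows. Section \ref{JB} lists the textbook facts that we use; no result of \cite{ll} is assumed. In Section \ref{cone} we prove the identity (Lemma \ref{gauss}) and the theorem above (Theorem \ref{main}), which contains both the case of the order norm \cite[Theorem 4.7]{ll} and that of symmetric gauge norms \cite[Theorem 4.9]{ll}. In Section \ref{group} we deduce \cite[Theorem 5.14 and Corollary 5.16]{ll}, concerning the group $\GO$ of the cone. The connection on the structure group and the metric of the automorphism group, also studied in \cite{ll}, are not discussed here. Statements of \cite{ll} are numbered as in its arXiv version.

\section{JB-algebras and the group of the cone}\label{JB}

Throughout, $(\V,\circ)$ is a JB-algebra with unit $1$ and norm $\|\cdot\|$ (the order norm), see \cite{stormer}. Its elements with strictly positive spectrum form the open cone $\Omega$, and $\bv$ is the algebra of bounded operators on $\V$. Paths are piecewise $C^1$ and defined on $[0,1]$.

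\begin{defi}[Operators and groups]
For $x\in\V$ let $L_xy=x\circ y$ and $U_x=2L_x^2-L_{x^2}$. We write $\GO$ for the group of invertible $g\in\bv$ such that $g\Omega=\Omega$, $\Aut$ for the group of Jordan automorphisms, and $\der\subset \bv$ for the closed subspace of derivations. If $D\in\der$, the Leibniz rule gives $D1=0$, $[D,L_x]=L_{Dx}$ and $e^{D}\in\Aut$.
\end{defi}

\begin{rem}[Standard facts]\label{facts}
We will use the following.
\begin{enumerate}
\item The map $\exp:\V\to\Omega$ is a diffeomorphism. It is bijective by functional calculus \cite[Theorem 3.2.4]{stormer}. Its inverse is given by the power series $\log p=(\log r)1-\sum_{n\ge1}(1-p/r)^n/n$ on each ball $\|p-r1\|<r$, and these balls cover $\Omega$.
\item For $x\in \V$ we have $e^{L_x}=U_{e^{x/2}}$, both sides being the value at $t=1$ of a one-parameter group with generator $L_x$. This operator maps $1$ to $e^x$, and it belongs to $\GO$ because the operators $U_a$ are positive \cite[Proposition 3.3.6]{stormer}.
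\item In any Jordan algebra, $[L_x,L_y]$ is a derivation \cite[Proposition II.4.1]{faraut}.
\item The stabilizer of $1$ in $\GO$ is $\Aut$: unital order isomorphisms of JB-algebras are Jordan isomorphisms \cite[Theorem 2.80]{as}.
\item For a $C^1$ path $X$ in $\bv$, with $(\ad X)Y=[X,Y]$, Duhamel's formula reads
$$
e^{-X}(e^X)'=\int_0^1e^{-sX}X'e^{sX}ds=\sum_{n\ge 0}\frac{(-1)^n}{(n+1)!}(\ad X)^nX'.
$$
\end{enumerate}
\end{rem}

\section{Invariant norms and short paths in $\Omega$}\label{cone}

\begin{defi}[Invariant norms]
An \textit{invariant norm} is a norm $|\cdot|$ in $\V$ such that $|kx|=|x|$ for all $k\in\Aut$, $x\in\V$, and such that $|\cdot|\le C\|\cdot\|$ for some constant $C$. It is \textit{strictly convex} if $|x+y|=|x|+|y|$ with $x\ne 0$ forces $y=cx$ for some $c\ge 0$. For $p\in\Omega$, $y\in\V$ and a path $\gamma\subset\Omega$ we put
$$
|y|_p=|U_{p^{-1/2}}y|,\qquad \Length_\Omega(\gamma)=\int_0^1|\gamma_t'|_{\gamma_t}\,dt,
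$$
and $\dist_\Omega(p,q)$ is the infimum of the lengths of the paths from $p$ to $q$.
\end{defi}

The order norm is invariant, since automorphisms preserve the spectrum. Symmetric gauge norms are discussed in Section \ref{gauge}.

\begin{rem}[$\GO$ acts by isometries]\label{inv}
If $g\in\GO$ and $g1=p$, then $g^{-1}U_{p^{1/2}}$ fixes $1$, so it is an automorphism. Hence
\begin{equation}\label{anyg}
|y|_{g1}=|g^{-1}y|\qquad\textrm{ for all } g\in\GO,\ y\in\V.
\end{equation}
It follows that $|hy|_{hp}=|y|_p$ for $h\in\GO$, so this group preserves lengths and distances.
\end{rem}

\begin{lema}[Gauss' lemma]\label{gauss}
Let $\Gamma\subset\V$ be a $C^1$ path, let $\gamma=e^\Gamma$ and $w=e^{-L_\Gamma}\gamma'$. For each $t$ there exists $D\in\der$ such that
\begin{equation}\label{identity}
\Gamma_t'=w_t+D\Gamma_t.
\end{equation}
Consequently, for any invariant norm,
\begin{equation}\label{firstorder}
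|\Gamma_{t+h}|=|\Gamma_t+hw_t|+o(h)\qquad\textrm{ as } h\to 0.
\end{equation}
\end{lema}

\begin{proof}
Fix $t$ and let $T_n=(\ad L_{\Gamma_t})^nL_{\Gamma_t'}$. Since $\gamma=e^{L_\Gamma}1$, Duhamel's formula gives
$$
w_t=\Gamma_t'+\sum_{n\ge1}\frac{(-1)^n}{(n+1)!}\,T_n1 .
$$
The map $\ad L_{\Gamma_t}$ sends $L$ operators to derivations and derivations to $L$ operators. So for odd $n$ the operator $T_n$ is a derivation, and then
$$
T_n1=0,\qquad T_{n+1}1=[L_{\Gamma_t},T_n]1=-T_n\Gamma_t.
$$
This proves (\ref{identity}) with the norm convergent sum $D=\sum_{n\textrm{ odd}}T_n/(n+2)!$.

\smallskip

By (\ref{identity}), the paths $h\mapsto\Gamma_{t+h}$ and $h\mapsto e^{hD}(\Gamma_t+hw_t)$ have the same value and the same derivative at $h=0$, so they differ by $o(h)$. As the automorphism $e^{hD}$ preserves $|\cdot|$, we get (\ref{firstorder}).
\end{proof}

\begin{teo}\label{main}
Let $|\cdot|$ be an invariant norm in $\V$, let $p\in\Omega$, $v\in\V$, and let $\alpha_t=U_{p^{1/2}}\exp(tU_{p^{-1/2}}v)$. Then
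$$
\Length_\Omega(\alpha)=|U_{p^{-1/2}}v|=\dist_\Omega(\alpha_0,\alpha_1).
$$
If the norm is strictly convex, every path of minimal length from $\alpha_0$ to $\alpha_1$ is a nondecreasing reparametrization of $\alpha$.
\end{teo}

\begin{proof}
By Remark \ref{inv} we can take $p=1$. Then $\alpha_t=e^{tL_v}1$ and $\alpha_t'=e^{tL_v}v$, so $\alpha$ has length $|v|$ by (\ref{anyg}).

\smallskip

Let $\gamma=e^\Gamma$ be any path from $1$ to $e^v$, so that $\Gamma_0=0$ and $\Gamma_1=v$. With $w$ as in the lemma we have $|\gamma'|_\gamma=|w|$. The function $f(t)=|\Gamma_t|$ is Lipschitz. Since $|\Gamma+hw|\le(1-h)|\Gamma|+h|\Gamma+w|$ for $0<h<1$, equation (\ref{firstorder}) gives
\begin{equation}\label{chain}
f'\le|\Gamma+w|-|\Gamma|\le|w|\qquad\textrm{ almost everywhere.}
\end{equation}
Integrating, $|v|=f(1)-f(0)\le\Length_\Omega(\gamma)$. Thus $\alpha$ is minimal.

\smallskip

Now let the norm be strictly convex, and suppose that $\Length_\Omega(\gamma)=|v|$. Then both inequalities in (\ref{chain}) are equalities almost everywhere. Hence $f$ is nondecreasing, and for almost every $t$ either $\Gamma_t=0$ or $w_t$ is a multiple of $\Gamma_t$. In both cases $\Gamma_t'=w_t$. In the first case this is (\ref{identity}). In the second, note that the injective linear map $e^{-L_{\Gamma_t}}\exp_{*\Gamma_t}$ fixes $\Gamma_t$ (differentiate $e^{s\Gamma_t}=e^{sL_{\Gamma_t}}1$ at $s=1$), so it sends both $w_t$ and $\Gamma_t'$ to $w_t$. Therefore, for every $t$,
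$$
|v|\le|\Gamma_t|+|v-\Gamma_t|\le\int_0^1|\Gamma'|=\int_0^1|w|=|v|.
$$
If $v=0$, this says that $\Gamma=0$. Otherwise strict convexity places $\Gamma_t$ in the segment from $0$ to $v$, that is $\gamma_t=\alpha_{s(t)}$ with $s=f/|v|$ nondecreasing.
\end{proof}

\begin{rem}[The case of Hermitian matrices]
In an orthonormal basis of eigenvectors of $\Gamma_t$, with eigenvalues $\lambda_i$, the entries of $w_t$ are those of $\Gamma_t'$ multiplied by $\sinh(\delta_{ij})/\delta_{ij}$, where $\delta_{ij}=(\lambda_i-\lambda_j)/2$. The usual proof of $|\Gamma'|\le|w|$ shows that the reciprocals of these factors form a positive semidefinite matrix. Lemma \ref{gauss} only uses that the factor is $1$ when $\lambda_i=\lambda_j$, which makes $\Gamma_t'-w_t$ a commutator with $\Gamma_t$. The size of the other factors plays no role.
\end{rem}

\subsection{Symmetric gauge norms}\label{gauge}

Let $\V$ be finite dimensional, hence a Euclidean Jordan algebra, and let $n$ be its rank. We recall some facts from \cite[Chapter III]{faraut}. Each $x\in\V$ can be written as $x=\sum_{i=1}^n\lambda_ic_i$, where $(c_i)$ is a \textit{Jordan frame} (orthogonal primitive idempotents with sum $1$), and the eigenvalues $\lambda_i$ are unique up to order. With $\tr x=\sum_i\lambda_i$, the form $(x|y)=\tr(x\circ y)$ is an inner product. Jordan frames are orthonormal, and $(c|d)\ge0$ for any two idempotents $c,d$.

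\smallskip

Let $\phi$ be a symmetric gauge function, i.e. a norm in $\mathbb R^n$ invariant under permutations and sign changes of the coordinates, and put $\|x\|_\phi=\phi(\lambda_1,\dots,\lambda_n)$. It is known that this is a norm \cite{baes}. We include the classical argument, which goes back to Schur's theorem on the diagonal of a Hermitian matrix.

\begin{lema}\label{isnorm}
The function $\|\cdot\|_\phi$ is an invariant norm in $\V$, and it is strictly convex if $\phi$ is.
\end{lema}

\begin{proof}
Automorphisms map frames to frames, which gives the invariance. Homogeneity and definiteness are clear, and any norm in finite dimension is continuous. For the triangle inequality, take a frame $(c_i)$ that diagonalizes $x+y$, and let $\Delta z=((z|c_i))_i\in\mathbb R^n$ for $z\in \V$. If $z=\sum_j\mu_jd_j$ in a frame $(d_j)$, then $\Delta z=A\mu$, where $A_{ij}=(c_i|d_j)$ is doubly stochastic. By Birkhoff's theorem \cite[Theorem II.2.3]{bhatia}, $\Delta z$ is a convex combination of permutations of $\mu$, so $\phi(\Delta z)\le\|z\|_\phi$. Hence
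$$
\|x+y\|_\phi=\phi(\Delta x+\Delta y)\le\phi(\Delta x)+\phi(\Delta y)\le\|x\|_\phi+\|y\|_\phi.
$$
If equality holds and $\phi$ is strictly convex, then for $z=x,y$ the vector $\Delta z$ must itself be a permutation of $\mu$, so $\sum_i(z|c_i)^2=(z|z)$. Thus $x$ and $y$ lie in the span of the $c_i$, where $\|\cdot\|_\phi$ is a copy of the strictly convex norm $\phi$.
\end{proof}

Theorem \ref{main} therefore applies to $|\cdot|=\|\cdot\|_\phi$, and it gives \cite[Theorem 4.9]{ll}:

\begin{coro}
For any symmetric gauge norm in a finite dimensional JB-algebra, the geodesic $\alpha_t=U_{p^{1/2}}\exp(tU_{p^{-1/2}}v)$ is minimal, with length $\|U_{p^{-1/2}}v\|_\phi$. If $\|\cdot\|_\phi$ is strictly convex, in particular if $\phi$ is, then $\alpha$ is the only minimal path between its endpoints, up to reparametrization.
\end{coro}

\section{The quotient distance and short paths in $\GO$}\label{group}

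In this section $\V$ is again of arbitrary dimension, and $\dist_\Omega$ is the distance given by the order norm.

\begin{defi}[Left-invariant and quotient distances]
For a path $\Lambda\subset\GO$ let
$$
\Length_{\GO}(\Lambda)=\int_0^1\|\Lambda_t^{-1}\Lambda_t'\|\,dt,
$$
with the operator norm of $\bv$, and let $\dist_{\GO}(g,h)$ be the infimum of the lengths of the paths from $g$ to $h$ (infinite if there are none). The \textit{quotient distance} in $\Omega\simeq\GO/\Aut$ is
$$
d'(p,q)=\inf\{\dist_{\GO}(g,h): g,h\in\GO,\ g1=p,\ h1=q\}.
$$
\end{defi}

The next statement is proved in \cite{ll} by means of horizontal lifts; for the equality of the two distances in general homogeneous spaces see \cite[Section 3]{largrupos}. Here both assertions come from one chain of inequalities.

\begin{coro}
We have $d'=\dist_\Omega$. Moreover, for every $g\in\GO$ and $v\in\V$, the path $t\mapsto ge^{tL_v}$ is minimal in $\GO$, and $\dist_{\GO}(g,ge^{L_v})=\|v\|$.
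\end{coro}

\begin{proof}
If $\Lambda\subset\GO$ is a path and $\gamma=\Lambda1$, then (\ref{anyg}) gives
$$
\|\gamma'\|_\gamma=\|\Lambda^{-1}\Lambda'1\|\le\|\Lambda^{-1}\Lambda'\|,
$$
hence $\dist_\Omega\le d'$. The path $t\mapsto ge^{tL_v}$ has length $\|L_v\|=\|v\|$. So for $p=g1$ and $q=g(e^v)$, Theorem \ref{main} and Remark \ref{inv} give
$$
\|v\|=\dist_\Omega(p,q)\le d'(p,q)\le\dist_{\GO}(g,ge^{L_v})\le\|v\|,
$$
and all these numbers are equal. Every pair $p,q\in\Omega$ arises in this way, with $g=U_{p^{1/2}}$ and $v=\log(g^{-1}q)$.
\end{proof}

\end{document}
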